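\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
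\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Fujita's conjecture and ramification]{Fujita's conjecture and ramification in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Fujita's freeness conjecture is false in mixed characteristic, and that no bound depending only on the dimension can replace it. For every $p$ and $m$, there is a smooth projective surface $X$ over a DVR of mixed characteristic $(0,p)$ with an ample line bundle $L$ such that $\omega_X\otimes L^m$ is not globally generated. For surfaces we also prove a corrected form of the conjecture. If the DVR has absolute ramification index $e$, then $\omega_X\otimes L^m$ is globally generated for $m\ge 3e$ and very ample for $m\ge 5e$, and Fujita's original bounds hold when $e<p-1$. These bounds come from a Reider-type theorem whose linear dependence on $e$ is optimal. As an application of the counterexamples, the theorem of Popa and Schnell for direct images of canonical bundles fails in mixed characteristic.
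\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$. Fujita \cite{Fuj87} conjectured that
\[
  \omega_X\otimes L^m
\]
is globally generated for $m\ge n+1$ and very ample for $m\ge n+2$. Reider \cite{Rei88} proved both statements for surfaces. A proof of the first statement in all dimensions was announced recently in \cite{OAI26}; see also \cite{Han26}. In positive characteristic, the conjecture holds when $L$ is itself globally generated \cite{Smi97,Kee08}. Without that assumption, Gu, Zhang, and Zhang \cite{GZZ22} showed that no value of $m$ works for all surfaces.

In mixed characteristic, freeness for globally generated $L$ was obtained in \cite{BMP+23,HLS24}. Onuki \cite{Onu24} extended it to direct images of high pluricanonical bundles, in analogy with theorems of Popa and Schnell \cite{PS14} and Ejiri \cite{Eji24}. This leaves the question of whether, for an arbitrary ample line bundle, mixed characteristic behaves like characteristic zero or like characteristic $p$. The closest earlier result points to the first alternative.

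\begin{theorem}[\cite{DI87}, \cite{Lan15}; see {\cite[Section 1]{GZZ22}}]\label{thm:Langer}
Fujita's conjecture holds for smooth projective surfaces over an algebraically closed field $k$ of characteristic $p>0$ that lift to $W_2(k)$.
\end{theorem}

We show that the answer is governed by the ramification of the base. In the rest of the introduction, $R$ is a complete DVR of mixed characteristic $(0,p)$ with algebraically closed residue field $k$ and absolute ramification index $e$. A \emph{smooth projective surface over $R$} is a smooth projective $R$-scheme $X$ of relative dimension $2$ whose special fiber $X_k$ is connected.

Our first main theorem disproves Fujita's conjecture in mixed characteristic.

\begin{main}[see Section~\ref{sec:example}]\label{main:counter}
Let $d\ge 3$ be a power of $p$, and assume $e\ge 8d^2$. Then there are a smooth projective surface $X$ over $R$ and a point $x\in X(k)$ with the following properties.
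\begin{enumerate}
\item For each $1\le m\le d$, there is an ample line bundle $L$ on $X$ such that every section of $(\omega_X\otimes L^m)|_{X_k}$ vanishes at $x$. In particular, $\omega_X\otimes L^m$ is not globally generated.
\item There is an ample line bundle $L$ on $X$ such that $L^2\ge 2d^4$, $L\cdot C\ge d^2$ for every irreducible curve $C\subset X_k$ through $x$, and every section of $(\omega_X\otimes L)|_{X_k}$ vanishes at $x$.
\end{enumerate}
\end{main}

Products with projective spaces give such examples in every relative dimension at least $2$. Moreover, $X$ is regular, flat, and projective over $W(k)$. So for regular schemes there is no Fujita-type bound even over an unramified base.

Our second main theorem says that, for smooth surfaces, large ramification is the only obstruction. Set
\[
  q_R\coloneqq\min\{\,p^j \mid j\ge 0,\ p^j(p-1)>e\,\}.
\]
Then $q_R\le 2e$, and $q_R=1$ if and only if $e<p-1$.

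\begin{main}[Theorem~\ref{thm:Reider}]\label{main:Reider}
Let $X$ be a smooth projective surface over $R$, let $L$ be an ample line bundle on $X$, and let $Z\subset X_k$ be a finite subscheme of length $\ell$. Assume the following two conditions.
\begin{itemize}
\item $L^2>\frac{25}{4}\ell$.
\item $L\cdot C\ge\frac54 q_R\ell$ for every irreducible curve $C\subset X_k$ that meets $Z$.
\end{itemize}
Then the restriction map
\[
  H^0(X,\omega_X\otimes L)\to H^0(Z,(\omega_X\otimes L)|_Z)
\]
is surjective.
\end{main}

The sections produced here live on $X$, and not only on $X_k$. No vanishing of $H^1(X,\omega_X\otimes L)$ is assumed. The dependence on $e$ is optimal up to a constant. Indeed, $\frac54q_R\le\frac52e$, while Theorem~\ref{main:counter}\,(2) with $e=8d^2$ shows that $\frac54q_R$ cannot be replaced by $e/8$. If $p\ge 11$, then $q_R=d^2$ in that example, so even the factor $\frac54$ cannot be dropped.

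Reider-type theorems are known in characteristic $p$ for special classes of surfaces \cite{SB91}, and in general with correction terms that depend on invariants of the surface \cite{Kos23,YZ26}. The bounds in Theorem~\ref{main:Reider} do not depend on the surface.

\subsection{Applications}
Theorem~\ref{main:Reider} gives the following form of Fujita's conjecture.

\begin{main}[see Section~\ref{sec:Reider}]\label{main:Fujita}
Let $X$ be a smooth projective surface over $R$ and let $L$ be an ample line bundle on $X$. Then $\omega_X\otimes L^m$ is
\begin{itemize}
\item globally generated for $m\ge\max\{3,\frac54q_R\}$, in particular for $m\ge 3e$;
\item very ample for $m\ge\max\{4,\frac52q_R\}$, in particular for $m\ge 5e$.
\end{itemize}
Thus both parts of Fujita's conjecture hold for $X$ if $e<p-1$.
\end{main}

For $e=1$, Fujita's bounds already follow from Theorem~\ref{thm:Langer} and the Kodaira vanishing theorem of \cite{DI87}.

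Let $\mu(R)$ be the least integer such that $\omega_X\otimes L^m$ is globally generated for all $X$ and $L$ as in Theorem~\ref{main:Fujita} and all $m\ge\mu(R)$. The projective plane shows that $\mu(R)\ge3$, so Theorems~\ref{main:counter} and~\ref{main:Fujita} give
\[
  \frac1p\sqrt{\frac e8}<\mu(R)\le 3e .
\]
For fixed $p$, a class of base rings therefore admits a uniform Fujita-type bound for surfaces exactly when its ramification is bounded. We do not know the precise growth of $\mu(R)$. Nor do we know whether, in higher relative dimension, there is a bound in terms of $e$ and the dimension.

The theorem of Popa and Schnell implies that $g_*\omega_X\otimes\sO(2)$ is globally generated for every surjection $g\colon X\to\PP^1$ from a smooth complex projective variety. In mixed characteristic, \cite[Theorem A]{Onu24} treats $g_*\omega_X^m$ for $m\gg0$ when $\omega_X$ is relatively ample, and the case $m=1$ is treated there for generically finite morphisms. Our examples show that some such restriction is necessary.

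\begin{main}[see Section~\ref{sec:direct}]\label{main:PS}
Let $l\ge 0$ and assume $e\ge16p^2(l+2)$. Then there are a smooth projective surface $X$ over $R$ and a surjection $g\colon X\to\PP^1_R$ such that $\omega_X$ is $g$-ample and $g_*\omega_X\otimes\sO(l)$ is not globally generated.
\end{main}

\subsection{Outline of the proof}
Let $\pi$ be a uniformizer of $R$. Suppose that the conclusion of Theorem~\ref{main:Reider} fails. Duality then gives a torsor under $L^{-1}/\pi^a$ on $X_k\setminus Z$ for some $a\ge1$. As in the cohomological proofs of Reider's theorem \cite{Sak90,EL93}, we choose a $\QQ$-divisor $D$ that is very singular along a lift of $Z$. Bhatt's vanishing theorem shows that, on the absolute integral closure $X^+$, the torsor has exactly one section with poles bounded by $D$. Being unique, this section is Galois invariant modulo $\pi^a$. The key step (Proposition~\ref{prop:level}) shows that its leading polar part is then defined over $X_k^{1/q_R}$. It rests on the computation of Galois invariants in a Kummer tower that goes back to Tate and Faltings \cite{Tat67,Fal88}. The Hodge index theorem finishes the proof.

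The base point in Theorem~\ref{main:counter} has the same origin as in \cite{GZZ22}, which builds on \cite{Ray78,Muk13}: the special fiber is fibered over a curve $B_k$ and contains a smooth curve $\Gamma$ that is purely inseparable over $B_k$. Our base curve is a variant of the one used there. The new problem is to find such a surface that lifts to characteristic zero. We construct it as a finite cover of a ruled surface pulled back from the degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$. The curve $\Gamma$ lies over the negative section, which does not lift. The obstruction to lifting the equations of the cover is $p$ times a class that is killed by a bounded power of $\pi$, so it vanishes when $e$ is large. To make the polarization divisible, we use weighted complete intersections that avoid the singular locus, an idea due to Mori \cite{Mor75}.

\section{Preliminaries}

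We keep the notation $R$, $\pi$, $k$, $e$, and $q_R$ of the introduction, so that $pR=\pi^eR$. For a smooth $R$-scheme $X$, we write $\omega_X=\omega_{X/R}$. Intersection numbers are computed on $X_k$. If $\sM$ is an $\sO_X$-module, we regard $\sM/\pi^a$ as a sheaf on the topological space $X_k$.

\subsection{Duality}
For a finite subscheme $Z\subset X_k$ and a sheaf $\sM$ on $X_k$, we write
\[
  \partial\colon H^1(X_k\setminus Z,\sM)\to H^2_Z(\sM)
\]
for the boundary map of local cohomology.

\begin{lemma}\label{lem:duality}
Let $X$ be a smooth projective surface over $R$, let $L$ be a line bundle on $X$, and let $Z_0\subset X_k$ be a finite subscheme. Suppose that $H^0(X,\omega_X\otimes L)\to H^0(Z_0,(\omega_X\otimes L)|_{Z_0})$ is not surjective. Then there exist
\begin{itemize}
\item a subscheme $Z\subset Z_0$ that is a local complete intersection in $X_k$,
\item a nonzero class $\lambda\in H^2_Z(L^{-1}/\pi)$ killed by the ideal $\sI_Z$ of $Z$, and
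\item an integer $a\ge1$ and a class $\phi\in H^1(X_k\setminus Z,L^{-1}/\pi^a)$,
\end{itemize}
such that $\partial\phi=\pi^{a-1}\lambda$ in $H^2_Z(L^{-1}/\pi^a)$.
\end{lemma}

\begin{proof}
Choose a nonzero functional on $H^0(Z_0,(\omega_X\otimes L)|_{Z_0})$ that vanishes on the image. By local duality, it corresponds to a class $\lambda\in H^2_{Z_0}(L^{-1}/\pi)$ killed by the ideal of $Z_0$. Let $Z\subset Z_0$ be defined by the annihilator of $\lambda$. Each local ring of $Z$ embeds in the injective hull of the residue field, so it is Gorenstein. Since $Z$ has codimension $2$ in $X_k$, it is a local complete intersection.

Put $H=H^2(X,L^{-1})$. We have $H^2(X_k,L^{-1}/\pi^a)=H/\pi^a$ and $H^0(X,\omega_X\otimes L)=\Hom_R(H,R)$. The image of $\lambda$ in $H/\pi$ is killed by the reduction of every element of $\Hom_R(H,R)$, so it is the reduction of a torsion element of $H$. Choose $a$ so that $\pi^{a-1}$ kills this element. Then $\pi^{a-1}\lambda$ maps to zero in $H/\pi^a$, and hence lies in the image of $\partial$.
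\end{proof}

\subsection{Absolute integral closures}
For an integral scheme $Y$, let $\nu\colon Y^+\to Y$ be its normalization in a fixed algebraic closure of its function field. We write $A^+$ for the corresponding extension of a domain $A$. Every $\QQ$-Cartier divisor on $Y$ pulls back to a Cartier divisor on $Y^+$.

\begin{theorem}[Bhatt]\label{thm:Bhatt}
Let $Y$ be a normal integral flat projective $R$-scheme of relative dimension $2$. Let $a\ge1$ and $i\in\{0,1\}$.
\begin{enumerate}
\item For every big and semiample $\QQ$-Cartier divisor $N$ on $Y$, we have
\[
  H^i(Y^+,\sO_{Y^+}(-\nu^*N)/\pi^a)=0 .
\]
\item For every closed point $y\in Y$, we have $H^i_y(\sO_{Y,y}^+/\pi^a)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complexes $R\Gamma_{(\pi)}R\Gamma(Y^+,\sO_{Y^+}(-\nu^*N))$ and $R\Gamma_y(\sO_{Y,y}^+)$ have no cohomology in degrees less than $3$. See \cite{Bha21} for both, and \cite[Corollary 3.7, Remark 4.4]{BMP+23} for the first in this form. The groups in the statement are the cohomology of the cones of multiplication by $\pi^a$ on these complexes.
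\end{proof}

We also use the direct summand theorem: if $A$ is a regular local ring and $A\subset A'$ is a finite extension, then there is an $A$-linear retraction $A'\to A$ \cite{And18}. We need it only in dimension at most $3$, where the mixed characteristic case was settled in \cite{Hei02}.

\subsection{Perfectoid fields}
A complete field $K$ with a nondiscrete real valuation of residue characteristic $p$ is \emph{perfectoid} if Frobenius is surjective on $\sO_K/p$. We need the following consequence of almost purity.

\begin{theorem}[{\cite[Section 6.6]{GR03}, \cite[Theorem 7.9]{Sch12}}]\label{thm:trace}
If $K$ is perfectoid and $E/K$ is a finite extension, then $\Tr_{E/K}(\sO_E)$ contains the maximal ideal of $\sO_K$.
\end{theorem}

\section{Galois invariants and inseparability}

The aim of this section is to bound the inseparability of functions on $X^+$ that are Galois invariant modulo $\pi^a$. This is the only place in the proof of Theorem~\ref{main:Reider} where $e$ appears.

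\begin{setting}\label{set:level}
Let $X$ be a smooth projective surface over $R$. Let $F$ and $\kappa$ be the function fields of $X$ and $X_k$. The divisor $X_k$ defines a valuation on $F$ in which $\pi$ has value $1$. We fix an extension $v$ of it to $\overline F$, and write $h\mapsto\bar h$ for the residue map of $v$. Its residue field is an algebraic closure $\overline\kappa$ of $\kappa$. Let $\sO^+_\eta\subset\overline F$ be the integral closure of the valuation ring of $v|_F$. It consists of those $h$ such that $w(h)\ge0$ for every extension $w$ of $v|_F$ to $\overline F$.
\end{setting}

\begin{proposition}\label{prop:level}
Let $A=\sO_{X,y}$ for a point $y\in X_k$, and let $a\ge1$. Suppose that
\[
  h=h'+\pi^{a-1}b,\qquad h'\in A^+,\quad b\in\sO^+_\eta,
\]
and that $\sigma h-h\in\pi^a\sO^+_\eta$ for all $\sigma\in\Gal(\overline F/F)$. Then there is $c\in A^+$ such that
\[
  \bar b+\bar c\in\kappa^{1/q_R}.
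\]
\end{proposition}

\begin{proof}
Write $q=q_R$, and choose $\epsilon>0$ with $\epsilon+\frac{e}{q(p-1)}<1$.

\emph{Step 1: a Kummer tower.}
Choose \'etale coordinates $t_1,t_2\in A$ over $R$, together with compatible $p$-power roots in $\overline F$. Let $R'\subset\overline F$ be the ring of integers of a finite extension of $\Frac R$, with uniformizer $\pi'$. For a power $Q$ of $p$, put
\[
  A_{Q,R'}=(A\otimes_RR')[T_1,T_2]/(T_1^Q-t_1,\,T_2^Q-t_2).
\]
This ring is finite over $A$ and flat over $R'$, and its reduction modulo $\pi'$ is $(A/\pi)^{1/Q}$. Hence it is a regular local ring, and $T_i\mapsto t_i^{1/Q}$ embeds it in $A^+$. Let $F_Q$ be the union over all $R'$ of the fields $\Frac A_{Q,R'}$, and let $F_\infty=\bigcup_QF_Q$.

Since $\pi'$ generates a prime ideal of $A_{Q,R'}$, the valuation $v|_F$ has only one extension to $F_\infty$. The monomials
\[
  t^i=t_1^{i_1}t_2^{i_2},\qquad i\in(\ZZ[1/p]\cap[0,1))^2,
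\]
form a basis of $F_\infty$ over $F_1$. Their residues are linearly independent over the residue field $\kappa$ of $F_1$. Therefore
\begin{equation}\label{eq:Gauss}
  v\Bigl(\sum_i c_it^i\Bigr)=\min_iv(c_i)\qquad(c_i\in F_1).
\end{equation}
The valuation ring of $F_\infty$ is a localization of an \'etale algebra over $\overline R[t_1^{1/p^\infty},t_2^{1/p^\infty}]$, where $\overline R=\bigcup R'$. So Frobenius is surjective on it modulo $p$, and the completion $K$ of $F_\infty$ is perfectoid.

\emph{Step 2: approximation in $F_\infty$.}
We work in the $v$-adic completion of $\overline F$. Let $E$ be the Galois closure of $K(h)/K$. Every conjugate of $h$ over $K$ is also a conjugate over $F$, so it differs from $h$ by an element of value at least $a$. By Theorem~\ref{thm:trace}, there is $\alpha\in\sO_E$ with $v(\Tr\alpha)\le\epsilon$. Then $\Tr(\alpha h)/\Tr(\alpha)\in K$ differs from $h$ by an element of value at least $a-\epsilon$. By density, there is $h_\infty\in F_\infty$ with $v(h-h_\infty)\ge a-\epsilon$.

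Every extension $w$ of $v|_F$ to $\overline F$ agrees with $v$ on $F_\infty$, so it equals $v\circ\sigma$ for some $\sigma\in\Gal(\overline F/F_\infty)$. Since $v(\sigma h-h)\ge a$, we obtain
\begin{equation}\label{eq:allw}
  w(h-h_\infty)\ge a-\epsilon\qquad\text{for every such }w.
\end{equation}
It follows that $v(\sigma h_\infty-h_\infty)\ge a-\epsilon$ for all $\sigma\in\Gal(\overline F/F)$.

\emph{Step 3: approximation in $F_q$.}
Write $h_\infty=\sum c_it^i$ with $c_i\in F_1$. The group $\Gal(\overline F/F_1)$ multiplies each $t^i$ by roots of unity. If $qi\notin\ZZ^2$, then some element of this group multiplies $t^i$ by a root of unity $\zeta$ of $p$-power order at least $pq$. Such a root satisfies $v(\zeta-1)\le\frac{e}{q(p-1)}$. By \eqref{eq:Gauss},
\[
  v(c_i)\ge a-\epsilon-\frac{e}{q(p-1)}>a-1 .
\]
Let $h_q\in F_q$ be the sum of the terms with $qi\in\ZZ^2$. By \eqref{eq:allw},
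\begin{equation}\label{eq:hq}
  w(h-h_q)>a-1\qquad\text{for every extension }w\text{ of }v|_F.
\end{equation}

\emph{Step 4: removing the regular part.}
Choose $R'$ so that $h_q$ lies in the fraction field of $A_1\coloneqq A_{q,R'}$. Let $A_2\subset A^+$ be a finite normal extension of $A_1$ containing $h'$, and let $\rho\colon A_2\to A_1$ be an $A_1$-linear retraction. Write $A_{1,\eta}$ and $A_{2,\eta}$ for the localizations at the prime ideal $\pi'A_1$ of $A_1$.

By \eqref{eq:hq}, we have $h_q-h'\in\pi^{a-1}A_{2,\eta}$. In particular $h_q\in A_{1,\eta}$. Applying $\rho$, we get
\[
  b_q\coloneqq\frac{h_q-\rho(h')}{\pi^{a-1}}\in A_{1,\eta}.
\]
Hence $c\coloneqq(h'-\rho(h'))/\pi^{a-1}$ lies in $A_{2,\eta}\cap A_2[1/\pi]$, which equals $A_2$ by normality. Finally,
\[
  b+c=b_q+\frac{h-h_q}{\pi^{a-1}} .
\]
The last term has positive value by \eqref{eq:hq}. So $\bar b+\bar c=\bar b_q$ lies in the residue field of $A_{1,\eta}$, which is $\kappa^{1/q}$.
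\end{proof}

\section{Global generation for adjoint bundles}\label{sec:Reider}

In this section we prove Theorems~\ref{main:Reider} and~\ref{main:Fujita}.

\begin{setting}\label{set:Reider}
In Setting~\ref{set:level}, let $L$ be an ample line bundle on $X$, and let $Z$, $\lambda$, $a$, and $\phi$ be as in the conclusion of Lemma~\ref{lem:duality}. Let $\ell$ be the length of $Z$, and assume $L^2>\frac{25}4\ell$. Put $X^\circ=X_k\setminus Z$ and $q=q_R$.
\end{setting}

\begin{lemma}\label{lem:divisor}
There is an effective $\QQ$-divisor $D\sim_\QQ\frac45L$ on $X$, not containing $X_k$, such that $\phi$ maps to zero in $H^1(X^\circ,\sN^+/\pi^a)$, where
\[
  \sN^+\coloneqq\nu_*\bigl(\nu^*L^{-1}\otimes\sO_{X^+}(\nu^*D)\bigr).
\]
\end{lemma}

\begin{proof}
At each $z\in Z$, lift two equations of $Z$ in $X_k$ to $f_1,f_2\in\sO_{X,z}$. Then $\pi,f_1,f_2$ is a regular sequence. Since $R$ is complete, $\sO_{X,z}/(f_1,f_2)$ is finite and flat over $R$. We obtain a closed subscheme of $X$, finite flat of degree $\ell$ over $R$, whose ideal $\sI$ is generated by $f_1,f_2$ near $z$.

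The $R$-module $H^0(L^{4N}\otimes\sO_X/\sI^{10N})$ is free of rank $50\ell N^2+O(N)$, while $H^0(X,L^{4N})$ has rank $8(L^2)N^2+O(N)$. For $N\gg0$, the submodule $H^0(X,\sI^{10N}\otimes L^{4N})$ is therefore nonzero and saturated. Choose a section $S$ in it that is not divisible by $\pi$, and put $D=\frac1{5N}\dv(S)$.

Let $\mu\colon Y\to X$ be the normalized blowup of $\sI$, and write $\sI\sO_Y=\sO_Y(-E)$. Then $\mu^*D\ge2E$, and $\mu$ is an isomorphism over a neighborhood of $X^\circ$. We claim that $\phi$ extends to a class in $H^1(Y_k,\mu^*L^{-1}(2E)/\pi^a)$.

Regard $\phi$ as a torsor. It suffices to extend it over $\mu^{-1}(W)$ for a small affine neighborhood $W\subset X$ of each $z\in Z$, on which we trivialize $L$. We have $H^1(W_k\setminus\{z\},\sO_X/\pi^a)=H^2_z(\sO_X/\pi^a)$, and the class of $\phi$ in this group is killed by $f_1$ and $f_2$. So it is given by a cocycle $f/(f_1f_2)$, with $f$ regular, for the cover by the two sets $\{f_i\ne0\}$. Now $\mu^{-1}(W)$ is covered by the two open sets on which $f_1$ or $f_2$ generates $\sI\sO_Y$. On their intersection, $f/(f_1f_2)$ is a section of $\sO_Y(2E)$. The same cocycle thus defines the required extension.

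The extended class maps to $H^1(Y^+,\sO_{Y^+}(-\nu^*\mu^*(L-D))/\pi^a)$. This group vanishes by Theorem~\ref{thm:Bhatt}\,(1), because $L-D$ is ample. Restricting to $X^\circ$ proves the lemma.
\end{proof}

We fix such a divisor $D$. On $X_k$, put
\[
  \sM_0=L^{-q}|_{X_k},\qquad \sN_0=\sM_0(\lfloor qD|_{X_k}\rfloor),\qquad \sQ_0=\sN_0/\sM_0 .
\]
We write $\delta\colon H^0(X^\circ,\sQ_0)\to H^1(X^\circ,\sM_0)$ for the connecting map, and use the same letter for the analogous sequences below. Let $\lambda^q\in H^2_Z(\sM_0)$ be the image of $\lambda$ under the $q$-th power map.

\begin{proposition}\label{prop:descent}
There is a section $\beta\in H^0(X^\circ,\sQ_0)$ with $\partial\delta\beta=\lambda^q$.
\end{proposition}

\begin{proof}
Put $\sM^+=\nu_*\nu^*L^{-1}$ and $\sQ^+=\sN^+/\sM^+$. Since $D$ does not contain $X_k$, the sheaf $\sQ^+$ has no $\pi$-torsion. So for every $j$ we have an exact sequence
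\[
  0\to\sM^+/\pi^j\to\sN^+/\pi^j\to\sQ^+/\pi^j\to0 .
\]
The two parts of Theorem~\ref{thm:Bhatt} give
\begin{equation}\label{eq:H0}
  H^0(X^\circ,\sN^+/\pi^j)=H^0(X_k,\sN^+/\pi^j)=0 .
\end{equation}
In particular, $\delta$ is injective on $H^0(X^\circ,\sQ^+/\pi^j)$.

Represent $\phi$ by a cocycle $(\phi_{ij})$ on an affine cover $(W_i)$ of $X^\circ$. By Lemma~\ref{lem:divisor}, there are $h_i\in H^0(W_i,\sN^+/\pi^a)$ with $\phi_{ij}=h_j-h_i$. They are unique by \eqref{eq:H0}. The group $\Gal(\overline F/F)$ acts on $\sN^+$ and fixes $\phi_{ij}$, so it fixes each $h_i$.

The images of the $h_i$ glue to a section $\tilde b\in H^0(X^\circ,\sQ^+/\pi^a)$, and $\delta\tilde b$ is the image of $\phi$. Modulo $\pi^{a-1}$ we have $\partial\phi=0$, so the reduction of $\phi$ extends to $X_k$. By Theorem~\ref{thm:Bhatt}\,(1), it maps to zero in $H^1(X^\circ,\sM^+/\pi^{a-1})$. Since $\delta$ is injective, $\tilde b$ vanishes modulo $\pi^{a-1}$. Thus $\tilde b=\pi^{a-1}b$ for a unique $b\in H^0(X^\circ,\sQ^+/\pi)$. By Theorem~\ref{thm:Bhatt}\,(2), multiplication by $\pi^{a-1}$ embeds $H^2_Z(\sM^+/\pi)$ in $H^2_Z(\sM^+/\pi^a)$. Hence
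\begin{equation}\label{eq:boundary}
  \partial\delta b=\lambda\qquad\text{in }H^2_Z(\sM^+/\pi).
\end{equation}

Let $T\subset X^+$ be the integral closed subscheme over $X_k$ whose generic point is the center of $v$. Let $\sM_T\subset\sN_T$ be the direct images on $X_k$ of $\nu^*L^{-q}|_T$ and $\nu^*L^{-q}(q\nu^*D)|_T$, and put $\sQ_T=\sN_T/\sM_T$. Both $\sM_T$ and $\sN_T$ are subsheaves of $\sM_0\otimes\overline\kappa$. Since $X_k$ is normal, their intersections with $\sM_0\otimes\kappa$ are $\sM_0$ and $\sN_0$. In particular $\sQ_0\subset\sQ_T$.

Restricting $b$ to $T$ and taking the $q$-th power, we get $\beta\in H^0(X^\circ,\sQ_T)$. We show that its stalk at each $y\in X^\circ$ lies in $\sQ_0$. Trivialize $L$ near $y$, put $A=\sO_{X,y}$, and choose $i$ with $y\in W_i$. A lift $h\in\sN^+_y$ of $h_i$ can be written as
\[
  h=h'+\pi^{a-1}b_y,
\]
where $h'\in A^+$ and $b_y\in\sN^+_y\subset\sO^+_\eta$ represents $b$. Since $h_i$ is Galois invariant, Proposition~\ref{prop:level} gives $c\in A^+$ with $(\bar b_y+\bar c)^q\in\kappa$. This element represents $\beta$ at $y$ and lies in $\sN_{T,y}\cap\kappa=\sN_{0,y}$, as required.

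By \eqref{eq:boundary}, the equality $\partial\delta\beta=\lambda^q$ holds in $H^2_Z(\sM_T)$. The map $H^2_Z(\sM_0)\to H^2_Z(\sM_T)$ is injective by the direct summand theorem, so the equality holds in $H^2_Z(\sM_0)$.
\end{proof}

The following statement contains Theorem~\ref{main:Reider}. It is a mixed characteristic version of the theorems of Reider \cite{Rei88} and Beltrametti--Sommese \cite{BS91}.

\begin{theorem}\label{thm:Reider}
Let $X$ be a smooth projective surface over $R$, let $L$ be an ample line bundle on $X$, and let $Z\subset X_k$ be a finite subscheme of length $\ell$ with $L^2>\frac{25}4\ell$. Suppose that $H^0(X,\omega_X\otimes L)\to H^0(Z,(\omega_X\otimes L)|_Z)$ is not surjective. Then there is an effective divisor $G$ on $X_k$ that meets $Z$ and satisfies
\[
  (q_RL-G)\cdot G\le q_R^2\,\ell\qquad\text{and}\qquad L\cdot G<\tfrac54q_R\,\ell .
\]
\end{theorem}

\begin{proof}
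We may replace $Z$ by the subscheme given by Lemma~\ref{lem:duality}. Then we are in Setting~\ref{set:Reider}. Take $\beta$ as in Proposition~\ref{prop:descent}, and let $G\le qD|_{X_k}$ be its divisor of poles. Then $\beta$ is a section of
\[
  \sM_0(G)/\sM_0=\sO_G(G-qL)
\]
over $G\setminus Z$, and it generates this line bundle at each generic point of $G$. Since $X_k$ is smooth, we have $\lambda^q\ne0$. Hence $G$ meets $Z$.

The Frobenius power $\sJ=\sI_Z^{[q]}\subset\sO_{X_k}$ kills $\lambda^q$ and has colength $q^2\ell$. The map $H^1_Z(\sO_G(G-qL))\to H^2_Z(\sM_0)$ is injective, because $H^1_Z(\sM_0(G))=0$. So $\sJ$ kills the obstruction to extending $\beta$ across $Z$. Multiplication by $\beta$ therefore defines a map
\[
  \sJ\sO_G\to\sO_G(G-qL)
\]
on all of $G$. It is an isomorphism at the generic points, and $\sO_G$ has no embedded points. So it is injective with cokernel of finite length. Comparing Euler characteristics gives
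\[
  \chi(\sO_G)-q^2\ell\le\chi(\sJ\sO_G)\le\chi(\sO_G)+(G-qL)\cdot G ,
\]
which is the first inequality.

Put $\gamma=(L\cdot G)/(qL^2)$. Then $0<\gamma\le\frac45$, since $G\le qD|_{X_k}$. The Hodge index theorem gives $G^2\le\gamma^2q^2L^2$, so the first inequality implies
\[
  \gamma(1-\gamma)\le\frac{\ell}{L^2}<\frac4{25}.
\]
Together with $\gamma\le\frac45$, this forces $\gamma<\frac15$. Hence $L\cdot G=q\gamma L^2\le q\ell/(1-\gamma)<\frac54q\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Fujita}]
Apply Theorem~\ref{main:Reider} to $L^m$ with $\ell=1$ and $\ell=2$, noting that $3^2>\frac{25}4$ and $4^2>\frac{25}2$. All closed points of $X$ lie on $X_k$, so the case $\ell=1$ gives global generation. The case $\ell=2$ shows that the resulting morphism to a projective space over $R$ is a closed immersion on $X_k$. Since $X$ is proper over $R$, it is a closed immersion. The remaining assertions follow from $q_R\le2e$ and the fact that $q_R=1$ for $e<p-1$.
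\end{proof}

\begin{remark}
Every DVR of mixed characteristic has a faithfully flat extension to a complete DVR with the same uniformizer and algebraically closed residue field. Hence Theorem~\ref{main:Fujita} holds over an arbitrary DVR of mixed characteristic.
\end{remark}

\section{Counterexamples}\label{sec:example}

In this section we prove Theorems~\ref{main:counter} and~\ref{main:PS}. The argument is independent of the previous sections.

\begin{setting}\label{set:example}
Let $d\ge3$ be a power of $p$ and let $t\ge4$ be an integer. Put
\[
  q=d^2,\qquad r=(q-1)t-2 .
\]
Assume $e\ge2qt$. In particular, $e\ge2r+2$.
\end{setting}

\subsection{The base curve}
Let $B=U\cup V$ be the finite flat cover of $\PP^1_R$ of degree $q$ with charts
\[
  U=\Spec\frac{R[u,v]}{(v^q-v-u^{qt-1})},\qquad
  V=\Spec\frac{R[w,\theta]}{(\theta^q-\theta w^{r+2}-w)},
\]
glued by $w=1/u$ and $\theta=v/u^t$. On the special fiber, $u$ is \'etale on $U_k$. The only other point of $B_k$ is the smooth point $w=\theta=0$. Hence $B$ is a smooth projective curve over $R$ with connected special fiber. We write $\infty$ for the section $w=\theta=0$ and $b$ for the section $u=v=0$.

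On $V$ we have $\theta^q=w\varepsilon$, where $\varepsilon=1+\theta w^{r+1}$. The function $\varepsilon$ divides $\theta^q$ and is congruent to $1$ modulo $\theta$, so it is a unit. Thus $\theta$ is an equation of $\infty$ on $V$ and a unit on $U\cap V$. Setting $\tau=\theta\varepsilon^{-r-1}\in\sO(V)$, we find
\begin{equation}\label{eq:Tango}
  u=\varepsilon\theta^{-q}=\theta^{-q}+\theta^{qr}\tau .
\end{equation}
On $B_k$ this gives $du=\theta^{qr}d\tau$. Since $\tau$ is a local parameter at $\infty$, the forms $du$ and $d\tau$ generate $\Omega_{B_k}$ on $U_k$ and $V_k$ respectively. In particular, $\deg K_{B_k}=qr$.

\subsection{The surface}
Fix a sufficiently large integer $n\equiv-1\pmod d$. We define a graded $\sO_B$-algebra $\sA$ by
\[
  \sA(U)=\sO(U)[s,z,\xi,\eta],\qquad \sA(V)=\sO(V)[s,z',\xi',\eta'],
\]
where the variables have degrees $1,d,n,n$, with the gluing
\begin{equation}\label{eq:gluing}
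  z'=u^2z+\pi us^d,\qquad
  \xi=\theta^r\xi'+\theta^{-1}s^n,\qquad
  \eta=\theta^{dr}\eta'+\theta^{-d}s^n .
\end{equation}
A global section of $\sA_j(-c\infty)$ is an element $P\in\sA_j(U)$ such that $\theta^{-c}P\in\sA_j(V)$. We call $\theta^{-c}P$ its \emph{expression on $V$}. The elements
\[
  y_0=z=w(wz'-\pi s^d),\qquad y_1=uz+\pi s^d=wz'
\]
are global sections of $\sA_d(-q\infty)$, and they satisfy
\begin{equation}\label{eq:pi}
  y_1-uy_0=\pi s^d .
\end{equation}
Let $\sE\subset\sA_n$ be the vector bundle spanned by $s^n,\xi,\eta$ on $U$ and by $s^n,\xi',\eta'$ on $V$. It has a filtration with quotients $\sO_B$, $\sO_B(r\infty)$, and $\sO_B(dr\infty)$.

Consider the polynomials
\begin{align*}
  F_0&=\eta^d-us^{dn}, & G_0&=\xi^d-\eta s^{(d-1)n},\\
  F_0'&=\eta'^d-\tau s^{dn}, & G_0'&=\xi'^d-\eta's^{(d-1)n}.
\end{align*}
By \eqref{eq:Tango} and \eqref{eq:gluing}, the differences $F_0-\theta^{qr}F_0'$ and $G_0-\theta^{dr}G_0'$ are the sums of the mixed terms in the binomial expansions of $\eta^d$ and $\xi^d$. Hence
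\begin{equation}\label{eq:defect}
  F_0-\theta^{qr}F_0',\ \ G_0-\theta^{dr}G_0'\ \in\ p\,s^n\,\sW(U\cap V),
  \qquad\sW\coloneqq\Sym^{d-1}\sE\subset\sA .
\end{equation}
So these equations glue on the special fiber. The next lemma lifts them, and it is the only step that uses the assumption on $e$. We say that a polynomial is \emph{of lower order} if its total degree in $\xi,\eta$, or in $\xi',\eta'$, is less than $d$.

\begin{lemma}\label{lem:lift}
There are sections $F_1\in H^0(\sA_{dn}(-qr\infty))$ and $G_1\in H^0(\sA_{dn}(-dr\infty))$ with the following property. Their expressions on $U$ and $V$ differ from $F_0,G_0$ and $F_0',G_0'$ by $\pi$ times polynomials of lower order.
\end{lemma}

\begin{proof}
Let $\Delta\in\sW(U\cap V)$ and put $j=2r+1$. By \eqref{eq:pi},
\[
  \pi^js^n\Delta=s^{n-dj}\sum_{i=0}^j(-1)^i\binom ji\,y_0^iy_1^{j-i}\cdot u^i\Delta .
\]
The bundle $\sW((qj-qr)\infty)$ is filtered by line bundles of degree at least $q(r+1)>\deg K_{B_k}$, so its first cohomology vanishes. Hence
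\[
  u^i\Delta\in\sW(U)+\theta^{qr-qj}\sW(V).
\]
Also $y_0^iy_1^{j-i}\in\sA(U)\cap\theta^{qj}\sA(V)$. Since $p\in\pi^{j+1}R$, we conclude that
\[
  p\,s^n\Delta=\pi(P-\theta^{qr}P')
\]
for some $P\in\sA_{dn}(U)$ and $P'\in\sA_{dn}(V)$ of lower order. For the first difference in \eqref{eq:defect}, this gives
\[
  F_1\coloneqq F_0-\pi P=\theta^{qr}(F_0'-\pi P').
\]
For the second, with new $P$ and $P'$, it gives $G_1\coloneqq G_0-\pi P=\theta^{dr}(G_0'-\pi\theta^{(q-d)r}P')$.
\end{proof}

Next we perturb the equations. Put $n'=((d-1)n-1)/d$, which is an integer. Let $\langle y\rangle^j$ denote the span of the monomials of degree $j$ in $y_0,y_1$. For $c\in\{qr,dr\}$, define $\Lambda_c\subset H^0(\sA_{dn}(-c\infty))$ by
\begin{align*}
  \Lambda_c={}&\langle y\rangle^n\cdot H^0\bigl(\sO_B((qn-c)\infty)\bigr)
   +s^d\langle y\rangle^{n-1}\cdot H^0\bigl(\sO_B((qn-q-c)\infty)\bigr)\\
  &+s\langle y\rangle^{n'}\cdot H^0\bigl(\sE((qn'-c)\infty)\bigr).
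\end{align*}
Modulo $\pi$, the expression on $U$ of an element of $\Lambda_c$ has the form
\begin{equation}\label{eq:perturb}
  \alpha z^n+\beta s^dz^{n-1}+sz^{n'}(\gamma_0s^n+\gamma_1\xi+\gamma_2\eta),
\end{equation}
with coefficients in $\sO(U_k)$. Since $n$ is large, the $1$-jets of the five coefficients at any given point of $U_k$ can be prescribed arbitrarily. The same holds on $V$ with primed variables. Choose
\[
  F\in F_1+\Lambda_{qr},\qquad G\in G_1+\Lambda_{dr}
\]
with general reductions modulo $\pi$, and set
\[
  f\colon X\coloneqq\Proj_B\sA/(F,G)\to B .
\]
Let $\Sigma\subset X$ be defined by $s=0$. Let $\Gamma\subset X_k$ be defined by $z=0$ over $U_k$ and by $z'=0$ over $V_k$.

\begin{proposition}\label{prop:surface}
The following hold.
\begin{enumerate}
\item $X$ is a smooth projective surface over $R$, and $\sO_X(1)=\sO_X(\Sigma)$ is a line bundle.
\item The divisor $\Sigma+f^*N$ is ample for every line bundle $N$ of positive degree on $B$.
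\item $\Gamma$ is a smooth irreducible curve disjoint from $\Sigma$. It is the cover of $B_k$ given by $\xi^q=u$ over $U_k$ and by $\xi'^q=\tau$ over $V_k$. On $X_k$ we have
\[
  \Gamma\sim d\Sigma-2q\,f^*\infty .
\]
\item The fiber of $X_k\to B_k$ over $b$ is integral.
\item Locally on $B$, we have $\omega_X\cong\sO_X((2dn-2n-d-1)\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue over $U$; the argument over $V$ is the same. The equations $F$ and $G$ equal $\eta^d$ and $\xi^d$ up to terms of lower order. So $\sA(U)/(F,G)$ is free of rank $q$ over $\sO(U)[s,z]$. It follows that $X$ is flat over $B$, that its fibers are weighted complete intersection curves, and that $X$ is finite over the $\PP^1$-bundle $Y\to B$ with coordinates $(z:s^d)$.

In particular, $s$ and $z$ have no common zero on $X$. Putting $z=0$ and $s=1$ on the special fiber leaves the equations $\eta^d=u$ and $\xi^d=\eta$. This gives the stated description of $\Gamma$. It is smooth because $du$ and $d\tau$ have no zeros on their charts, and it is irreducible because it is purely inseparable over $B_k$.

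Let $\widehat X$ be the affine cone over $X_k$ with the vertices removed. It is cut out by $F$ and $G$ in a smooth variety of dimension $5$. We show that it is smooth of dimension $3$, by considering three kinds of points.

\emph{Points with $z=0$.} The scheme $z=F=G=0$ is $\Gamma\times\Gm$, which is smooth of codimension $3$. So $dF$ and $dG$ are independent at these points.

\emph{Points with $sz\ne0$.} We may put $s=1$, leaving a variety of dimension $4$. The functions \eqref{eq:perturb} realize all $1$-jets at each of its points. Being a singular point of $F=G=0$ is therefore a condition of codimension $2+3=5$ on the pair $(F,G)$. A general pair has no such point.

\emph{Points with $s=0$ and $z\ne0$.} Every $\Gm$-orbit of such points contains one with $z=1$, and these form a set of dimension $3$. Along $s=0$ we have
\[
  F=\eta^d+\alpha_Fz^n,\qquad G=\xi^d+\alpha_Gz^n,
\]
where $\alpha_F$ and $\alpha_G$ are functions on $U_k$. For a general pair they have no common zero. Hence
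\begin{equation}\label{eq:avoid}
  \widehat X\cap\{s=\xi=\eta=0\}=\emptyset .
\end{equation}
Now fix a point with $s=0$, $z=1$, and $(\xi,\eta)\ne(0,0)$. The equations $F=G=0$ impose two conditions on the pair. They imply
\[
  (\partial_zF,\partial_zG)=-n(\eta^d,\xi^d)\ne(0,0),
\]
since $p\nmid n$. The derivatives of $F$ and $G$ along $B_k$ can still be prescribed freely by means of $\alpha$ in \eqref{eq:perturb}. So can their derivatives in $s$, by means of $\gamma_1$ and $\gamma_2$. At a singular point, both of these vectors must be proportional to $(\partial_zF,\partial_zG)$, which imposes two further conditions. Since $4>3$, a general pair has no singular point of this kind.

By \eqref{eq:avoid}, near every point of $\widehat X$ one of the elements
\[
  s,\qquad z^{(n+1)/d}/\xi,\qquad z^{(n+1)/d}/\eta
\]
is a homogeneous unit of degree $1$. The corresponding open subset of $X$ contains $X_k$, so it is all of $X$. Therefore $\sO_X(1)$ is a line bundle, $\sO_X(j)=\sO_X(1)^{\otimes j}$, and the punctured cone is a Zariski locally trivial $\Gm$-bundle over $X$. It follows that $X_k$ is a smooth surface and that $X$ is smooth over $R$. Each component of $X_k$ surjects onto $Y_k$, and so meets the irreducible curve $\Gamma$. Hence $X_k$ is connected. This proves (1), and (5) is the adjunction formula.

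Modulo $\pi$ we have $z=w^2z'$. So $z$ is a section of $\sO_X(d)\otimes f^*\sO_B(-2q\infty)$ on $X_k$ with divisor $\Gamma$. This completes (3).

The elements $s^d$, $z$, and $z'$ are global sections of $\sO_X(d)$ without common zeros. Thus $\Sigma$ is nef. It is also $f$-ample, and (2) follows.

For (4), consider the subset $\{s=1,\ z\ne0\}\cong\Gm\times\mathbb A^2$ of the ambient fiber over $b$. The linear systems in which $F$ and $G$ vary both contain $z^n$, $z^{n-1}$, $z^{n'}\xi$, and $z^{n'}\eta$, so they embed this threefold. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, applied twice, $F=G=0$ defines an integral curve in it. The fiber of $X_k$ over $b$ is a Cartier divisor that is finite over the fiber of $Y_k$. So it has no component inside $\{sz=0\}$, and it is integral.
\end{proof}

\subsection{The base point}
Let $x$ be the unique point of $\Gamma$ over $b$.

\begin{proposition}\label{prop:basepoint}
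Let $m\le d$ and $j\le r+2-3q$ be integers. Then every section of
\[
  \sO_{X_k}\bigl(K_{X_k}+m\Sigma+f^*(b+j\infty)\bigr)
\]
vanishes at $x$.
\end{proposition}

\begin{proof}
We work on the special fiber. Neither $\Sigma$ nor $f^*\infty$ passes through $x$, so we may assume $m=d$ and $j=r+2-3q$. Write $\dv(u)=b+b'-q\infty$, where $b'$ is the sum of the other $q-1$ zeros of $u$, and put $M=b'-(r+2)\infty$. By Proposition~\ref{prop:surface}\,(3), the divisor in the statement is linearly equivalent to $K_{X_k}+\Gamma-f^*M$.

The function $\theta$ on $U_k\cap V_k$ defines a class $c\in H^1(B_k,\sO(M))$. We compute its pullback to $\Gamma$. Over $U_k$, the function $\xi=u^{1/q}$ has simple zeros at the points above $b+b'$ and no others. So $1/\xi$ is a section of $f^*\sO(M)|_\Gamma$ there, except for a simple pole at $x$. Over $V_k$, the function $\theta\xi=1+\theta^{r+1}\xi'$ is a unit, since its $q$-th power is $\varepsilon$. Hence
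\[
  \frac1\xi-\theta=-\frac{\theta^{r+2}\xi'}{\theta\xi}
\]
is a section of $f^*\sO(M)|_\Gamma$ over $V_k$. Up to sign, $f^*c|_\Gamma$ is therefore the class of the polar part of $1/\xi$ at $x$.

Let $\sigma$ be a section of $K_{X_k}+\Gamma-f^*M$, and let $\omega\in H^0(\Gamma,K_\Gamma-f^*M)$ be its restriction to $\Gamma$. The class $\omega\cup f^*c|_\Gamma\in H^1(\Gamma,K_\Gamma)$ has trace $\pm\Res_x(\omega/\xi)$. It is the image of $\sigma\cup f^*c$ in the exact sequence
\[
  H^1(X_k,K_{X_k}+\Gamma)\to H^1(\Gamma,K_\Gamma)\to H^2(X_k,K_{X_k})\to0 .
\]
The last two nonzero groups are one-dimensional, so the first map is zero. Hence $\Res_x(\omega/\xi)=0$. Since $\xi$ is a local parameter at $x$, both $\omega$ and $\sigma$ vanish at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:counter}]
Take $t=4$ in Setting~\ref{set:example}. Then $r+2-3q=q-4\ge d-1$.

(1) The group $\operatorname{Pic}^0(B_k)$ is divisible, and line bundles on $B_k$ lift to $B$. So there is a line bundle $N$ of degree $1$ on $B$ with $N^m|_{B_k}\cong\sO(b+(m-1)\infty)$. The line bundle $L=\sO_X(\Sigma)\otimes f^*N$ is ample by Proposition~\ref{prop:surface}\,(2). Now apply Proposition~\ref{prop:basepoint} with $j=m-1$.

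(2) Let $L=\sO_X(d\Sigma+f^*b)$. It is ample, and every section of $(\omega_X\otimes L)|_{X_k}$ vanishes at $x$ by Proposition~\ref{prop:basepoint}. Let $\Phi$ be the fiber of $X_k\to B_k$ through $x$, which is integral. We have
\[
  d\Sigma\equiv\Gamma+2q\Phi,\qquad\Sigma\cdot\Gamma=0,\qquad\Gamma\cdot\Phi=q .
\]
Hence $L^2\ge(d\Sigma)^2=2q^2$ and $L\cdot\Phi=L\cdot\Gamma=q$. Any other irreducible curve $C$ through $x$ dominates $B_k$, so $L\cdot C\ge2q\,\Phi\cdot C\ge2q$.
\end{proof}

\subsection{Direct images of canonical bundles}\label{sec:direct}

\begin{proof}[Proof of Theorem~\ref{main:PS}]
Take $d=p$ if $p$ is odd and $d=4$ if $p=2$, and put $t=2(l+2)$. Then $2qt\le16p^2(l+2)\le e$, so we are in Setting~\ref{set:example}. Let $g$ be the composite $X\to B\to\PP^1_R$. By Proposition~\ref{prop:surface}\,(5), the sheaf $\omega_X$ is $g$-ample. Since $x\notin\Sigma$, the same statement shows that $f^*f_*\omega_X\to\omega_X$ is surjective at $x$.

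Suppose that $g_*\omega_X\otimes\sO(l)$ is globally generated, and put $j=(l-1)q$. Then $g_*\omega_X\otimes\sO(l-1)$ is a quotient of a sum of copies of $\sO(-1)$, so
\[
  H^1(B,f_*\omega_X(j\infty))=H^1(\PP^1_R,g_*\omega_X\otimes\sO(l-1))=0 .
\]
Consequently the global sections of $f_*\omega_X(b+j\infty)$ surject onto the sections of its restriction to $b$. By Nakayama's lemma, they generate this sheaf at $f(x)$. Hence $\omega_X\otimes f^*\sO_B(b+j\infty)$ has a section that does not vanish at $x$. On the other hand,
\[
  r+2-3q=2(q-1)(l+2)-3q\ge(l-1)q=j .
\]
This contradicts Proposition~\ref{prop:basepoint}.
\end{proof}

\begin{remark}
The curve $\Gamma$ has the same genus as $B_k$, and $\Gamma^2=-2q^2$. Therefore
\[
  K_{X/B}\cdot\Gamma=qr+2q^2-q^2r<0 .
\]
Thus $K_{X/B}$ is $f$-ample but not nef, although $X$ and $B$ are smooth over $R$. In particular, the smoothness of the morphism cannot simply be omitted from the weak positivity theorem \cite[Theorem B]{Onu24}.
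\end{remark}

\end{document}
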